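\documentclass[10pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb,mathtools,fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\DeclareMathOperator{\ar}{ar}

\begin{document}

\title{A short proof of the anti-Ramsey theorem\\ for cancellative configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An edge-coloring of the complete $p$-graph on $n$ vertices is rainbow cancellative if no three edges $A,B,C$ of different colors satisfy $A\triangle B\subseteq C$.
Chi and Yuan proved that, for $p\ge3$ and $n\ge p+1$, the largest number of colors in such a coloring is $1+\floor{n/p}$, and they described the colorings that attain it.
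We give a short proof of both assertions, with no induction and no case distinction on $p$, by showing directly that every vertex sees at most two colors.
The proof uses the hypothesis only when $|A\triangle B|=2$, and it describes all rainbow cancellative colorings, extremal or not.
As an application, we answer a question from the same paper.
\end{abstract}

\section{Introduction}\label{sec:intro}

If the edges of a complete hypergraph carry many colors, then certain configurations must appear {\it rainbow}, that is, with no color repeated.
Let $K_n^{(p)}$ be the complete $p$-uniform hypergraph ($p$-graph) of order $n$.
The {\it anti-Ramsey number} $\ar(n,\cF)$ of a family $\cF$ of $p$-graphs is the largest number of colors that can appear on the edges of $K_n^{(p)}$ when no copy of a member of $\cF$ is rainbow.
Such colorings are called {\it rainbow $\cF$-free}.

This note concerns the family $\cF^{(p)}$ of all $p$-graphs formed by three distinct edges $A,B,C$ with $A\triangle B\subseteq C$, where $\triangle$ is the symmetric difference.
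Hypergraphs that avoid this family are known as cancellative, and their Tur\'an problem for $p=3$ was solved by Bollob\'as \cite{bollobas}.
Following \cite{chiyuan}, we use the term {\it rainbow cancellative} for a rainbow $\cF^{(p)}$-free coloring.
The only member of $\cF^{(2)}$ is the triangle, whose anti-Ramsey number is classical.

\begin{theorem}[Erd\H{o}s, Simonovits and S\'os \cite{ess}]
If $n\ge3$, then $\ar(n,\cF^{(2)})=n-1$.
\end{theorem}

All higher uniformities were recently settled by Chi and Yuan.

\begin{theorem}[Chi and Yuan {\cite[Theorem 1.2]{chiyuan}}]\label{thm:main}
Let $p\ge3$ and $n\ge p+1$. Then
\[
    \ar(n,\cF^{(p)})=1+\floor{n/p}.
\]
Moreover, in every rainbow cancellative coloring with this many colors, some set $U$ of $p\floor{n/p}$ vertices is the union of $\floor{n/p}$ disjoint edges of distinct colors, and all other edges inside $U$ share one further color.
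\end{theorem}

Their proof starts from a $(p-1)$-set that lies in edges of two colors and splits the remaining vertices into two classes.
It then runs two inductions on intersection sizes, the first with three cases, eliminates one of the two classes, and treats the extremal colorings by a separate argument.
For $p=3$ and $n\ge5$ there is another route.
Li and Wang \cite[Theorem 1.3]{liwang} had described the colorings of $K_n^{(3)}$ with no rainbow tight path $\{abc,bcd,cde\}$, and these include the rainbow cancellative colorings by \cite[Lemma 2.2]{chiyuan}.

Our purpose is to give a simpler proof of Theorem~\ref{thm:main}.
Say that a vertex {\it sees} a color if it lies in an edge of that color, and let $\cD^{(p)}$ be the subfamily of $\cF^{(p)}$ given by the extra condition $|A\triangle B|=2$.
Both parts of Theorem~\ref{thm:main} can be read off from condition (iv) below.

\begin{theorem}\label{thm:structure}
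Let $n\ge p\ge3$ and let $H$ be an edge-colored $K_n^{(p)}$. The following are equivalent.
\begin{itemize}
    \item[(i)] $H$ is rainbow cancellative.
    \item[(ii)] $H$ is rainbow $\cD^{(p)}$-free.
    \item[(iii)] Every vertex sees at most two colors.
    \item[(iv)] There is a color $\alpha_0$ such that, of any two intersecting edges with distinct colors, one has color $\alpha_0$.
\end{itemize}
\end{theorem}

The substance lies in the step from (ii) to (iii).
The idea is to fix a vertex $v$ and to sort the other vertices $u$ according to whether the transposition of $u$ and $v$ is a symmetry of the coloring.

No earlier result is used in our proofs, but several ingredients have precedents.
We reach a contradiction by finding an edge whose color lies in $\{\alpha,\beta\}\cap\{\alpha,\gamma\}\cap\{\beta,\gamma\}$, a device taken from \cite[Lemma 2.1]{chiyuan}.
The implication from (i) to (iii) could also be extracted from \cite[Claim 3.3]{chiyuan}, which is the first of the two inductions mentioned above.
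For graphs, (iii) defines the local $2$-colorings of Gy\'arf\'as, Lehel, Schelp and Tuza \cite{glst}, and our step from (iii) to (iv) adapts the standard analysis of those colorings (see also \cite{conlonstein}).
For $p=3$, condition (iv) is the structure found by Li and Wang.

The sufficiency of (ii) has a further use.
Let $\cO^{(p)}$ be the subfamily of $\cF^{(p)}$ given by the extra condition $C\not\subseteq A\cup B$.
Chi and Yuan \cite[Problem 6.1]{chiyuan} asked whether rainbow $\cO^{(p)}$-free colorings are rainbow cancellative whenever $p\ge3$ and $n\ge2p-1$, having proved this for $p=3$ \cite[Theorem 1.3]{chiyuan}.
The answer is affirmative.

\begin{theorem}\label{thm:outside}
If $p\ge3$ and $n\ge p+2$, then every rainbow $\cO^{(p)}$-free edge-coloring of $K_n^{(p)}$ is rainbow cancellative.
\end{theorem}

The range of $n$ is best possible, since $K_{p+1}^{(p)}$ contains a member of $\cF^{(p)}$ but no member of $\cO^{(p)}$.

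Section~\ref{sec:lemmas} contains two lemmas, from which Theorems~\ref{thm:structure} and~\ref{thm:main} are deduced in Section~\ref{sec:main}.
Theorem~\ref{thm:outside} is proved in Section~\ref{sec:outside}, and Section~\ref{sec:concluding} raises a question.

\section{Definitions and Lemmas}\label{sec:lemmas}

Let $n\ge p\ge3$ and let $H$ be an edge-colored $K_n^{(p)}$.
Note that any three vertices lie in a common edge.
The color of an edge $f$ is denoted by $c(f)$.
For a set $S$ of vertices, let $P(S)$ be the set of colors of the edges containing $S$; we abbreviate $P(\{x\})$ to $P(x)$, $P(\{x,y\})$ to $P(xy)$, and so on.
For $x\in f$ and $y\notin f$, put $f-x+y\coloneqq(f\setminus\{x\})\cup\{y\}$.

The edges $f$ and $f-x+y$ have symmetric difference $\{x,y\}$.
Hence, if $H$ is rainbow $\cD^{(p)}$-free, then
\begin{equation}\label{eq:rule}
    c(f)\ne c(f-x+y)\quad\Longrightarrow\quad P(xy)\subseteq\{c(f),\,c(f-x+y)\}.
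\end{equation}

\begin{lemma}\label{lem:pair}
Let $H$ be rainbow $\cD^{(p)}$-free and let $u,v$ be distinct vertices.
If $|P(uv)|=2$, then $P(v)=P(uv)$.
\end{lemma}

\begin{proof}
Let $P(uv)=\{\alpha,\beta\}$, and suppose that an edge $f$ containing $v$ has a third color $\gamma$.
Then $u\notin f$.
Choose any $w\in f\setminus\{v\}$.
The edge $f-w+u$ contains $u$ and $v$, so by symmetry we may assume that its color is $\alpha$.
By \eqref{eq:rule},
\[
    P(uw)\subseteq\{\alpha,\gamma\}.
\]

Now take an edge $g$ of color $\beta$ containing $u$ and $v$.
Since $\beta\notin P(uw)$, we have $w\notin g$, and the edge $g-v+w$, which contains $u$ and $w$, does not have color $\beta$.
By \eqref{eq:rule}, $P(vw)$ has at most one color other than $\beta$.
As $f$ contains $v$ and $w$, this gives
\[
    P(vw)\subseteq\{\beta,\gamma\}.
\]
An edge containing $u,v,w$ therefore has its color in $\{\alpha,\beta\}\cap\{\alpha,\gamma\}\cap\{\beta,\gamma\}=\emptyset$, a contradiction.
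\end{proof}

\begin{lemma}\label{lem:vertex}
If $H$ is rainbow $\cD^{(p)}$-free, then $|P(v)|\le2$ for every vertex $v$.
\end{lemma}

\begin{proof}
Suppose that $|P(v)|\ge3$.
Let $T$ consist of $v$ and all vertices $u\ne v$ for which the transposition $(u\,v)$ preserves the color of every edge.
These transpositions generate all permutations of $T$, so the edges inside $T$, if any, have a single color.

If $u\notin T$, then $(u\,v)$ changes the color of some edge, and that edge contains exactly one of $u$ and $v$.
Thus $|P(uv)|\le2$ by \eqref{eq:rule}.
Since $|P(v)|\ge3$, Lemma~\ref{lem:pair} shows that $P(uv)$ consists of one color.
This color is the same for any two vertices $u,u'\notin T$, because some edge contains $u,u',v$.
So the edges that contain $v$ and are not inside $T$, if any, also have a single color.
Altogether $|P(v)|\le2$, a contradiction.
\end{proof}

\section{Proof of Theorems \ref{thm:structure} and \ref{thm:main}}\label{sec:main}

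\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Condition (i) implies (ii) because $\cD^{(p)}\subseteq\cF^{(p)}$, and (ii) implies (iii) by Lemma~\ref{lem:vertex}.

Assume (iii).
Fix a vertex $v$ and write $P(v)=\{\alpha,\beta\}$, where possibly $\alpha=\beta$.
If some vertex $x$ did not see $\alpha$ and some vertex $y$ did not see $\beta$, then no color would be available for an edge containing $v,x,y$.
Hence some color $\alpha_0$ is seen by all vertices.
Each vertex sees at most one other color, which gives (iv).

Assume (iv), and suppose that edges $A,B,C$ of three different colors satisfy $A\triangle B\subseteq C$.
These edges intersect pairwise: $C$ contains the nonempty sets $A\setminus B$ and $B\setminus A$, while $A$ meets $B$ because $|A\triangle B|\le p<2p$.
At least two of them do not have color $\alpha_0$, contrary to (iv).
Thus (i) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
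Put $q=\floor{n/p}$.
For the lower bound we use the coloring from \cite{chiyuan}: give $q$ disjoint edges their own colors, and give all other edges a new color $\alpha_0$.
The color $\alpha_0$ does occur, since $\binom np\ge n>q$.
This coloring has $q+1$ colors and satisfies (iv), so it is rainbow cancellative.

Conversely, take a rainbow cancellative coloring with $k+1$ colors, and let $\alpha_0$ be as in (iv).
Choose edges $f_1,\dots,f_k$, one of each color other than $\alpha_0$.
By (iv) they are pairwise disjoint, so $k\le q$.

If $k=q$, let $U=f_1\cup\dots\cup f_q$, so that $|U|=pq$.
Any other edge $h\subseteq U$ meets at least two of the $f_i$, and hence meets one whose color differs from $c(h)$.
By (iv), $c(h)=\alpha_0$.
\end{proof}

\section{Proof of Theorem \ref{thm:outside}}\label{sec:outside}

Suppose that a rainbow $\cO^{(p)}$-free coloring is not rainbow cancellative.
By Theorem~\ref{thm:structure}, it has edges $A,B,C$ of three different colors with $A\triangle B\subseteq C$ and $|A\triangle B|=2$.
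They do not form a member of $\cO^{(p)}$, so all three lie in the $(p+1)$-set $S=A\cup B$.
Write them as $S\setminus\{x\}$, $S\setminus\{y\}$, $S\setminus\{z\}$, with colors $1,2,3$ respectively, and choose a vertex $w\notin S$.
Any edge containing $w,x,y$ forms a member of $\cO^{(p)}$ with $S\setminus\{x\}$ and $S\setminus\{y\}$.
This and the two symmetric statements give
\begin{equation}\label{eq:three}
    P(wxy)\subseteq\{1,2\},\qquad P(wxz)\subseteq\{1,3\},\qquad P(wyz)\subseteq\{2,3\}.
\end{equation}
If $p\ge4$, then some edge contains $w,x,y,z$, and \eqref{eq:three} leaves no color for it.

Let $p=3$ and $S=\{v,x,y,z\}$, so that $c(vyz)=1$, $c(vxz)=2$ and $c(vxy)=3$.
By \eqref{eq:three} and the symmetry between $y$ and $z$, we may assume that $c(wyz)=2$.
Each of
\[
    (vyz,\,wyz,\,vwx),\qquad (vxy,\,vwx,\,wyz),\qquad (vwx,\,wxz,\,vyz),\qquad (wyz,\,wxz,\,vxy)
\]
is a member of $\cO^{(3)}$, listed in the order $(A,B,C)$, and so is not rainbow.
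The first gives $c(vwx)\in\{1,2\}$, and the second then gives $c(vwx)=2$.
The third, together with \eqref{eq:three}, gives $c(wxz)=1$.
Now the fourth has colors $2,1,3$, a contradiction. \qed

\section{Concluding remarks and a further problem}\label{sec:concluding}

The family $\cD^{(p)}$ has $p-1$ members $D_0,\dots,D_{p-2}$ up to isomorphism, where $D_j$ has $|A\cap B\cap C|=j$.
By Theorem~\ref{thm:structure}, forbidding rainbow copies of these has the same effect as forbidding rainbow copies of all of $\cF^{(p)}$.

For $p=3$ and $n\ge5$, the configuration $D_0$ suffices alone, since $\cO^{(3)}=\{D_0\}$.
The other configuration, called $F_4$ in \cite{chiyuan}, has a quadratic anti-Ramsey number.
The bounds obtained for it in that paper are separate results and are not treated here.

For $p\ge4$, the configuration $D_0$ no longer suffices.
Give distinct colors to $\floor{(n-p+2)/2}$ edges that share a $(p-2)$-set and are otherwise disjoint, and give one more color to all remaining edges.
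Any two edges of $D_0$ meet in $1$ or $p-1$ vertices, so a copy of $D_0$ uses at most one of the chosen edges and is not rainbow.
For large $n$, this coloring has more than $1+\floor{n/p}$ colors.

\begin{problem}
Given $p\ge4$, which subfamilies $\cD\subseteq\cD^{(p)}$ satisfy $\ar(n,\cD)=1+\floor{n/p}$ for all large $n$?
\end{problem}

\end{document}
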